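# A short proof of the uncountable Mackey–Zimmer theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jamneshan and Tao proved that every ergodic extension of a measure-preserving system by a compact homogeneous space is a homogeneous skew product, with no countability assumption on the acting group, the base or the compact group. We give a short, self-contained proof that treats group extensions and homogeneous extensions together. By ergodicity, the vertical coordinate and its conditional law over the base, taken as a pair, stay in one orbit of the compact group. The required subgroup is the stabilizer of one conditional law.

## 1. Introduction

### Previous results

The classical theorem is due to Mackey [M] and Zimmer [Z1]. See [Gla, Theorems 3.25 and 3.26] for a textbook proof and [T] for a streamlined one. Three works remove the countability hypotheses.

- Ellis [E] proved the theorem for group extensions. He used Stone spaces, Gleason's selection theorem, minimal subflows, and a Choquet-theoretic result of Keynes and Newton [KN].
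- Jamneshan and Tao [JT, Theorem 1.7] proved it for both group and homogeneous extensions. They find the subgroup by analysing the invariant factors of two auxiliary skew products. They then reduce the homogeneous case to the group case with the Krein–Milman theorem.
- Edeko, Jamneshan and Kreidler [EJK] proved a related representation theorem for relatively ergodic extensions with relative discrete spectrum. They avoid Choquet theory by using uniform enveloping semigroupoids and relatively invariant measures.

### What is new

We give a simpler proof of the whole of [JT, Theorem 1.7]. Let $\pi:X\to Y$ be the extension, $\theta:X\to K/L$ its vertical coordinate, and $p_y$ the conditional law of $\theta$ given $y\in Y$. The main observation is that the pair
$$(p_{\pi x},\ \theta(x))$$
stays in a single $K$-orbit $K\cdot(m,z_0)$. Let $H$ be the stabilizer of $m$, and change coordinates so that $p_y=m$ for all $y$. This one change of coordinates puts the cocycle in $H$, puts the vertical coordinate in $Hz_0$, and makes that coordinate independent of $Y$.

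The proof uses ergodicity once and builds no auxiliary dynamical system. Section 6 compares it step by step with [JT].

The individual tools are old:

- Lemma 1 is a form of the continuous disintegration over a Stone space in [E, Theorem 2.3] and [JT2].
- Lemma 2 is the principle behind Zimmer's cocycle reduction lemma [Z2, Lemma 5.2.11]. Applying that principle to conditional measures is a standard device for linear cocycles, going back to Furstenberg and Zimmer; see for example [FM].
- Lemma 3 is Gleason's theorem [Gle]; see also [H].

To my knowledge, the proof of the uncountable theorem by the pair argument above is new. We prove all three lemmas, and also the facts about Stone spaces that we need. No lemma of [JT] or [JT2] is assumed.

## 2. Definitions and statement

**Conventions.** Compact spaces are Hausdorff and carry the Baire σ-algebra. We write $C(Z)$ for the real continuous functions on $Z$, and $P(Z)$ for the weak\* compact space of Baire probability measures. Integrals $dk$ and $dh$ are with respect to Haar probability measure.

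Besides basic measure theory and topology, we use Stone duality, the Riesz representation theorem, the Stone–Weierstrass theorem, and the fact that characters of $C(Z)$ are point evaluations.

For compact $A$ and $B$, the functions $f(a)g(b)$ span a dense subspace of $C(A\times B)$. Hence the Baire σ-algebra of $A\times B$ is the product σ-algebra. It also follows that $(a,m)\mapsto\int F(a,b)\,dm(b)$ is continuous on $A\times P(B)$ for every $F\in C(A\times B)$. In particular, a continuous action of a compact group on $Z$ induces a continuous action on $P(Z)$.

**Systems.** A *probability algebra* $(\mathcal A,\mu)$ is a σ-complete Boolean algebra with a countably additive probability that is positive on nonzero elements. Let $\Gamma$ be any group. A *$\Gamma$-system* is a probability algebra on which $\Gamma$ acts by measure-preserving automorphisms. It is *ergodic* if only $0$ and $1$ are invariant. An *extension* of a system $(\mathcal B,\nu)$ is an equivariant measure-preserving embedding of it into a system $(\mathcal A,\mu)$. An isomorphism of extensions is an isomorphism of systems that commutes with the embeddings.

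**The Stone model.** Identify $\mathcal A$ with the algebra of clopen subsets of its Stone space $X$. This space is the canonical model of [JT]. The following standard facts are proved in Section 5.

- **(S1)** The probability $\mu$ extends uniquely to a Baire measure on $X$. Null sets have empty interior, and every Baire set $E$ agrees almost everywhere with a unique clopen set $[E]$.
- **(S2)** Every bounded Baire function on $X$ agrees almost everywhere with a unique continuous function.
- **(S3)** The closure of every open subset of $X$ is open.
- **(S4)** For compact $Z$, the σ-homomorphisms from the Baire σ-algebra of $Z$ to $\mathcal A$ are exactly the maps $E\mapsto[a^{-1}E]$ with $a:X\to Z$ continuous. The map $a$ is unique.

From now on we denote systems by their Stone spaces $(X,\mu)$ and $(Y,\nu)$. By Stone duality, $\Gamma$ acts on them by measure-preserving homeomorphisms, and an extension is a continuous, equivariant, measure-preserving surjection $\pi:X\to Y$.

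In [JT], cocycles and vertical coordinates are σ-homomorphisms as in (S4), and they are multiplied by multiplying their continuous representatives pointwise. The correspondence (S4) also respects composition with $\pi$, because $[\pi^{-1}E]=\pi^{-1}[E]$, and likewise with each $\gamma\in\Gamma$. Thus [JT, Definition 4.2] reads as follows.

Let $K$ be a compact group and $L$ a closed subgroup. A *$K$-valued cocycle* on $Y$ is a family of continuous maps $\rho_\gamma:Y\to K$ such that
$$\rho_{\gamma\gamma'}(y)=\rho_\gamma(\gamma' y)\,\rho_{\gamma'}(y).$$
The *skew product* $Y\rtimes_\rho K/L$ is the probability algebra of $(Y\times K/L,\ \nu\times\mathrm{Haar})$, with the action $\gamma(y,z)=(\gamma y,\rho_\gamma(y)z)$. It extends $Y$ through the first coordinate.

An extension $\pi:X\to Y$ is a *homogeneous extension by $Z=K/L$* if there are a $K$-valued cocycle $\rho$ and a continuous map $\theta:X\to Z$ such that
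$$\theta(\gamma x)=\rho_\gamma(\pi x)\,\theta(x)\qquad(\gamma\in\Gamma,\ x\in X), \tag{1}$$
and $\pi,\theta$ *generate*. This means that the elements $[\pi^{-1}E]$ and $[\theta^{-1}E']$, for Baire sets $E\subset Y$ and $E'\subset Z$, generate $\mathcal A$ as a σ-complete algebra. A *group extension* is the case $L=\{1\}$.

The proof does not need $K$ to act transitively on $Z$, so we do not assume it.

**Theorem.** *Let $\pi:X\to Y$ be an extension of $\Gamma$-systems with $X$ ergodic. Let a compact group $K$ act continuously on a compact space $Z$, and let $\rho$ be a $K$-valued cocycle on $Y$. Suppose that $\theta:X\to Z$ is continuous, that (1) holds, and that $\pi,\theta$ generate. Then there are a closed subgroup $H\le K$, a point $z_0\in Z$ and a continuous map $s:Y\to K$ with the following properties.*

*(a) The cocycle $\sigma_\gamma(y)=s(\gamma y)^{-1}\rho_\gamma(y)s(y)$ takes values in $H$.*

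*(b) The map $\eta(x)=s(\pi x)^{-1}\theta(x)$ takes values in $Hz_0\cong H/M$, where $M$ is the stabilizer of $z_0$ in $H$.*

*(c) The map $(\pi,\eta)$ induces an isomorphism between $X$ and $Y\rtimes_\sigma H/M$ as extensions of $Y$.*

*If $Z=K/L$, one can take $z_0=L$, so that $M=H\cap L$.*

Taking $Z=K/L$ gives part (ii) of [JT, Theorem 1.7]. Taking also $L=\{1\}$ gives $M=\{1\}$, which is part (i).

## 3. Three lemmas

**Lemma 1 (conditional laws).** *For every continuous $\theta:X\to Z$ there is a unique continuous map $y\mapsto p^\theta_y$ from $Y$ to $P(Z)$ such that*
$$\int_X F(\pi x,\theta(x))\,d\mu(x)=\int_Y\int_Z F(y,z)\,dp^\theta_y(z)\,d\nu(y)\tag{2}$$
*for all $F\in C(Y\times Z)$. For $\gamma\in\Gamma$ and continuous $c:Y\to K$,*
$$p^{\theta\circ\gamma}_y=p^\theta_{\gamma y},\qquad p^{(c\circ\pi)\theta}_y=c(y)\,p^\theta_y. \tag{3}$$

*Proof.* For $f\in C(Z)$, let $y\mapsto p^\theta_y(f)$ be the continuous version, given by (S2), of the conditional expectation $\mathbb E(f\circ\theta\mid Y)$. By (S1), an equality or weak inequality between continuous functions that holds almost everywhere holds everywhere. So for every $y$ the functional $p^\theta_y$ is linear, positive and unital, and hence is a probability measure.

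For $F(y,z)=g(y)f(z)$, formula (2) is the property that characterizes conditional expectation. This gives uniqueness, and it gives (2) for all $F$ by density.

Apply (2) to the functions $F(\gamma^{-1}y,z)$ and $F(y,c(y)z)$, using the invariance of $\mu$ and $\nu$ in the first case. The two identities (3) then follow from uniqueness. ∎

**Lemma 2 (one orbit).** *Let $X$ be ergodic and let $K$ act continuously on a compact space $W$. If $w:X\to W$ is continuous and $w(\gamma x)\in Kw(x)$ for all $\gamma$ and $x$, then $w(X)$ lies in one $K$-orbit.*

*Proof.* Suppose $w(X)$ meets two distinct orbits. These are disjoint compact sets, so some $f\in C(W)$ equals $0$ on one and $1$ on the other. The function
$$x\mapsto\int_K f(kw(x))\,dk$$
is continuous and $\Gamma$-invariant, and it takes both values $0$ and $1$. But it is constant almost everywhere by ergodicity, and hence everywhere by (S1). This is a contradiction. ∎

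**Lemma 3 (selection).** *Every closed set $R\subset Y\times K$ that projects onto $Y$ contains the graph of a continuous map $Y\to K$.*

*Proof.* By Zorn's lemma and compactness of the fibres, we may assume that $R$ is minimal among closed sets projecting onto $Y$.

Suppose $(y,k_1),(y,k_2)\in R$ with $k_1\ne k_2$. Write $K=C_1\cup C_2$ with $C_i$ closed and $k_i\notin C_i$. The projections $Y_i$ of $R\cap(Y\times C_i)$ are closed and cover $Y$. By (S3), the set $U=\overline{Y\setminus Y_2}$ is clopen. It satisfies $U\subset Y_1$ and $Y\setminus U\subset Y_2$. Therefore
$$R\cap\big((U\times C_1)\cup((Y\setminus U)\times C_2)\big)$$
is closed and projects onto $Y$. It omits $(y,k_1)$ if $y\in U$, and $(y,k_2)$ otherwise. This contradicts minimality.

So $R\to Y$ is a continuous bijection of compact spaces, and its inverse gives the required map. ∎

## 4. Proof of the theorem

**Step 1: the subgroup.** Put $p_y=p_y^\theta$. Taking conditional laws in (1) and using (3), we get
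$$p_{\gamma y}=\rho_\gamma(y)\,p_y. \tag{4}$$
Let $K$ act diagonally on $P(Z)\times Z$, and set
$$w(x)=(p_{\pi x},\theta(x)).$$
Then $w(\gamma x)=\rho_\gamma(\pi x)w(x)$ by (1) and (4). By Lemma 2, $w(X)$ lies in one orbit $K\cdot(m,z_0)$. If $Z=K/L$, transitivity lets us choose the representative $(m,z_0)$ with $z_0=L$. Define the closed subgroup
$$H=\{k\in K:\ km=m\}.$$

**Step 2: the change of coordinates.** Since $\pi$ is onto, every $p_y$ lies in $Km$. Applied to the closed set $\{(y,k):p_y=km\}$, Lemma 3 gives a continuous $s:Y\to K$ with
$$p_y=s(y)\,m. \tag{5}$$
Define $\sigma$ and $\eta$ as in the statement. Direct substitution shows that $\sigma$ is a cocycle and that
$$\eta(\gamma x)=\sigma_\gamma(\pi x)\,\eta(x). \tag{6}$$
By (4) and (5),
$$\sigma_\gamma(y)\,m=s(\gamma y)^{-1}p_{\gamma y}=m,$$
which proves (a).

The point $(m,\eta(x))=s(\pi x)^{-1}w(x)$ equals $(km,kz_0)$ for some $k\in K$. The first coordinate shows that $k\in H$. The second then shows that $\eta(x)\in Hz_0$, which proves (b).

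**Step 3: the measure.** By (3) and (5), $p^\eta_y=m$ for every $y$. So (2) says that $(\pi,\eta)$ has law $\nu\times m$ on $Y\times Z$. For $f\in C(Z)$,
$$\int_Z f\,dm=\int_Z\int_H f(hz)\,dh\,dm(z)=\int_X\int_H f(h\eta(x))\,dh\,d\mu(x)=\int_H f(hz_0)\,dh.$$
The three equalities hold because, respectively, $H$ fixes $m$, the law of $\eta$ is $m$, and $\eta(x)\in Hz_0$. Hence
$$\int_X F(\pi x,\eta(x))\,d\mu(x)=\int_Y\int_H F(y,hz_0)\,dh\,d\nu(y)$$
for all $F\in C(Y\times Z)$. By Tietze's extension theorem, the same holds for all $F\in C(Y\times Hz_0)$.

Identify $H/M$ with $Hz_0$ by the equivariant homeomorphism $hM\mapsto hz_0$. We have shown that the continuous map
$$\Psi=(\pi,\eta):X\to Y\times H/M$$
carries $\mu$ to $\nu\times\mathrm{Haar}$.

**Step 4: the isomorphism.** The map $\Psi$ commutes with the projections to $Y$, and it is equivariant by (6). The induced σ-homomorphism $E\mapsto[\Psi^{-1}E]$ of probability algebras preserves measure, so it is injective.

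Both $\pi$ and $\theta=(s\circ\pi)\eta$ are continuous functions of $\Psi$. So the range of this homomorphism, which is a σ-subalgebra of $\mathcal A$, contains every $[\pi^{-1}E]$ and every $[\theta^{-1}E']$. These generate $\mathcal A$, so the homomorphism is onto. This proves (c). ∎

## 5. Proofs of the Stone space facts

These facts are standard and involve no dynamics.

**(S1).** Linear combinations of indicators of clopen sets are dense in $C(X)$. Hence the clopen sets generate the Baire σ-algebra, and $\mu$ extends uniquely to a positive unital functional on $C(X)$, that is, to a Baire probability measure. Nonempty clopen sets have positive measure, so null sets have empty interior.

For clopen sets $U_1,U_2,\dots$, their join $\bigvee_n U_n$ in $\mathcal A$ contains $\bigcup_n U_n$, and both sets have measure $\lim_n\mu(U_1\cup\dots\cup U_n)$. Thus the Baire sets that agree almost everywhere with a clopen set form a σ-algebra, which must contain every Baire set. The clopen set is unique because a null clopen set is empty.

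**(S2).** A bounded Baire function $f$ is a uniform limit of simple functions $f_n$. By (S1), each $f_n$ agrees almost everywhere with a continuous $g_n$, and $\sup|g_n-g_k|\le\sup|f_n-f_k|$. The uniform limit of the $g_n$ is a continuous version of $f$. It is unique by (S1).

**(S3).** Let $O$ be open, and let $t$ be the supremum of the measures of its clopen subsets. Choose clopen sets $U_n\subset O$ with $\mu(U_n)\to t$, and put $U=\bigvee_nU_n$. For every clopen $V\subset O$,
$$\mu(U\cup V)=\lim_n\mu(U_1\cup\dots\cup U_n\cup V)\le t\le\mu(U),$$
so $V\subset U$. Hence $\overline O\subset U$. The open set $U\setminus\overline O$ lies in the null set $U\setminus\bigcup_nU_n$, so it is empty. Thus $\overline O=U$ is open.

**(S4).** By (S1), every continuous $a$ gives a σ-homomorphism. Conversely, let $\alpha$ be a σ-homomorphism. The rule $1_E\mapsto1_{\alpha(E)}$ extends, by linearity and uniform limits, to a unital algebra homomorphism $\Phi$ from the bounded Baire functions on $Z$ to $C(X)$.

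For each $x\in X$, the character $f\mapsto(\Phi f)(x)$ of $C(Z)$ is evaluation at a point $a(x)$. The map $a$ is continuous, since $f\circ a=\Phi f$ is continuous for every $f\in C(Z)$.

For clopen $U\subset X$, consider the two Baire measures
$$E\mapsto\mu(U\cap\alpha(E)),\qquad E\mapsto\mu(U\cap a^{-1}E)$$
on $Z$. Both give each $f\in C(Z)$ the integral $\int_U\Phi f\,d\mu$, so they are equal. As $U$ is arbitrary, $\alpha(E)=[a^{-1}E]$.

Finally, any continuous $a'$ representing $\alpha$ satisfies $f\circ a'=\Phi f$ almost everywhere, first for simple $f$ and then for $f\in C(Z)$. By (S1), $f\circ a'=f\circ a$ for all $f\in C(Z)$, so $a'=a$. ∎

## 6. Comparison and a complement

Both [JT] and this paper use the Stone model and Gleason's theorem. These are quoted in [JT] and proved here. The other steps compare as follows.

| Step in [JT] | Replacement here |
|---|---|
| Two auxiliary skew products and their invariant factors (§5, Propositions 2.8 and 6.1) | Lemmas 1 and 2 |
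| Classification of the factors of $K$ by approximate identities, to define $H$ (Lemma 6.2) | $H$ is the stabilizer of $m$ |
| Descent of an equivariant map to $Y$ (Lemma 2.9, Proposition 7.1) | Not needed, since $p$ is defined on $Y$ |
| Convolution and orthogonality argument for the product measure (Lemma 8.1) | One average over $H$, in Step 3 |
| Ergodic lift to a group extension by Krein–Milman, then passage to a quotient (§§9–10) | Not needed |

The proof in [JT] also yields a fact that is not part of their theorem: for their subgroup, $Y\rtimes_\sigma H$ is itself ergodic. In the homogeneous case our $H$ may be larger than theirs. For example, if $Y$ is a point and $\mathbb Z$ acts by a 3-cycle on $S_3/S_2$, then our $H$ is $S_3$. The same method recovers the extra fact if we stabilize more measures.

**Proposition.** *In the theorem, $H$, $z_0$ and $s$ can be chosen so that $Y\rtimes_\sigma H$ is also ergodic.*

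*Proof.* Let $\Lambda$ be the set of $\lambda\in P(Y\times K)$ that have marginal $\nu$ on $Y$ and are invariant under all the maps $(y,k)\mapsto(\gamma y,\rho_\gamma(y)k)$. The proof of Lemma 1 used (S1) and (S2) only on $Y$. It therefore applies with $(Y\times K,\lambda)$ in place of $(X,\mu)$ and the second coordinate in place of $\theta$. This gives continuous maps $p^\lambda:Y\to P(K)$ satisfying (4).

Run Steps 1 and 2 with the tuple
$$\big(p_y,(p_y^\lambda)_{\lambda\in\Lambda}\big)\in P(Z)\times P(K)^\Lambda$$
in place of $p_y$. Now $H$ is the stabilizer of a tuple $(m,(m^\lambda)_\lambda)$, and
$$p_y=s(y)m,\qquad p^\lambda_y=s(y)m^\lambda.$$
Since $H$ still fixes $m$, Steps 3 and 4 are unchanged.

Let $E\subset Y\times H$ represent a nonzero invariant element of $Y\rtimes_\sigma H$, and let $\tau$ be the normalized restriction of $\nu\times\mathrm{Haar}$ to $E$. The marginal of $\tau$ on $Y$ has an invariant density with respect to $\nu$. It equals $\nu$, because $Y$, as a factor of $X$, is ergodic. So the image $\lambda$ of $\tau$ under $(y,h)\mapsto(y,s(y)h)$ belongs to $\Lambda$. For $F\in C(Y\times K)$, formula (2) gives
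$$\int F\,d\tau=\int F(y,s(y)^{-1}k)\,d\lambda(y,k)=\int F\,d(\nu\times m^\lambda).$$
Since $H$ fixes $m^\lambda$, this integral does not change when $F(y,k)$ is replaced by $\int_HF(y,hk)\,dh$. On $Y\times H$, that function equals $\int_HF(y,h)\,dh$. Hence $\tau=\nu\times\mathrm{Haar}$, by Tietze's theorem as in Step 3. So $E$ has full measure. ∎
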